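# The critical number of subjects for balanced crossover designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balanced crossover designs, such as Williams squares, are known to be optimal for very few subjects and not optimal for very many. We locate the transition. With $t$ treatments and $t$ periods, a balanced design on $n$ subjects is $A$-optimal among all exact designs if and only if $n\le t(t-1)^2$. This holds for every $t\ge3$, and for $t\ge50$ the same condition characterizes universal optimality. The best general sufficient condition so far was $n\le t(t-1)/2$. With $3\le p\le t$ periods, balanced designs are $A$-, $D$- and $E$-optimal for $n\le(p-1)t(t-1)/2$, and this is sharp within a factor of two. It answers a question of Shah, Bose and Raghavarao, and it gives exactly optimal designs for trials that stop at a random period.

## 1. Introduction

In a crossover experiment, each of $n$ subjects receives a sequence of treatments over $p$ periods, and the $t$ treatments are compared after adjustment for carryover. The standard designs are the balanced designs of Williams (1949) for $p=t$ and of Patterson (1952) for $p\le t$. Hedayat and Afsarinejad (1978) and Cheng and Wu (1980) proved the former optimal in restricted classes. Balanced designs also underlie much of the work on subject dropout; see Low, Lewis and Prescott (1999), Bose and Bagchi (2008) and Majumdar, Dean and Lewis (2008).

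However, balanced designs are not optimal in approximate design theory. Stufken (1991) and Kushner (1997, 1998) showed that a proportion $1/((p-1)t)$ of the subjects should receive the same treatment in the last two periods. Zheng (2013) extended Kushner's optimality equations to subject dropout. These equations seldom have integer solutions, and Zheng left the identification of exact designs for large $p$ and $t$ as an open problem. Even without dropout, it has not been known for which $n$ the standard designs can be improved.

For $p=t$, Kunert (1984) proved that a balanced design is universally optimal among all designs if $n=t$, or if $n=2t$ and $t\ge6$. He also showed that this fails for large $n$. Hedayat and Yang (2003) extended the positive result to $n\le t(t-1)/2$, and Hedayat and Yang (2004) reached $n\le t(t+2)/2$ for $t\le12$. For $p<t$, Shah, Bose and Raghavarao (2005) proved Patterson's designs optimal among designs in which no treatment follows itself. They suggested that these designs might be $A$-optimal among all designs whenever the approximate optimum cannot be attained.

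The earlier bounds for the unrestricted class use the fact that the total number of repeated treatments is an integer. We use integrality for each treatment, each period and each ordered pair of treatments. This enlarges the range of $n$ by a factor of order $t$, and for $p=t$ it gives the exact boundary.

Section 2 sets up the problem and gives two bounds on the information matrix. Section 3 states the main results, and Section 4 applies them to dropout. Section 5 describes what remains open. The longer proofs are in Section 6.

## 2. Framework

### 2.1. Modeling and notation

Throughout, $3\le p\le t$. A design $d$ gives treatment $d(k,u)$ to subject $u$ in period $k$, and $\Omega$ is the class of all designs with the given $n,p,t$. The model is
$$Y_{ku}=\mu+\pi_k+\varsigma_u+\tau_{d(k,u)}+\gamma_{d(k-1,u)}+\varepsilon_{ku},$$
with fixed effects, no carryover in period 1, and uncorrelated errors of variance one.

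Let $B_k=I_k-11'/k$, and let $e_j$ be the $j$th unit vector. Norms and inner products of matrices are those of Frobenius, and $y_+=\max(y,0)$. For $z\in\mathbb R^p$ put $\tilde z=(0,z_1,\dots,z_{p-1})'$, and apply this shift to matrices column by column. Let $T_u$ be the $p\times t$ period–treatment incidence matrix of subject $u$, and let $F_u=\tilde T_u$.

The information matrix for $\tau$ is $C_d=C_{d11}-C_{d12}C_{d22}^-C_{d21}$. Here
$$C_{d12}=\sum_uT_u'B_pF_u-\frac1n\Big(\sum_uT_u\Big)'B_p\Big(\sum_uF_u\Big),$$
and $C_{d11}$, $C_{d22}$ are defined in the same way from $(T_u,T_u)$ and $(F_u,F_u)$. Equivalently,
$$h'C_dh=\min_{\xi\in\mathbb R^t,\ \zeta\in\mathbb R^p}\ \sum_u\|B_p(T_uh+F_u\xi-\zeta)\|^2 .\tag{1}$$

We use the constants
$$\lambda=\frac nt,\quad \theta=1-\frac1p,\quad w=pt-t-1,\quad x^*=\frac1{p-1},\quad x_0=\frac tw,\quad c=\frac{n\theta w}{t(t-1)},$$
and the two sample sizes
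$$n_0=(p-1)t(t-1),\qquad n_1=(p-1)w/2 .$$
Note that $x_0-x^*=1/(2n_1)$ and $n_1\le n_0/2$.

**Definition 1.** A design is *balanced* if:

1. no subject receives a treatment twice;
2. each treatment occurs $\lambda$ times in each period;
3. all ordered pairs of distinct treatments occur equally often in consecutive periods;
4. the following two counts are the same for all $i\ne j$: the number of subjects receiving both $i$ and $j$ before period $p$, and the number receiving $i$ before period $p$ and $j$ in period $p$.

These are Patterson's conditions. For $p=t$ the fourth follows from the first two, and balanced designs are the usual balanced uniform designs.

For a balanced design the matrices $C_{dij}$ are completely symmetric with zero row sums. Their traces give $C_{d11}=n(p-1)B_t/(t-1)$, $C_{d12}=-x_0cB_t$ and $C_{d22}=cB_t$. Its information matrix is therefore
$$C^*=\frac{ny_0}{t-1}B_t,\qquad y_0=p-1-\theta x_0 .$$

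### 2.2. Optimality criteria

Let $\sigma_1,\dots,\sigma_{t-1}$ be the eigenvalues of $C_d$ on the space of contrasts. The $A$-, $D$- and $E$-criteria are their harmonic mean, geometric mean and minimum. Each is at most the power mean $(\sum_i\sqrt{\sigma_i}/(t-1))^2$, with equality for $C^*$.

A design is universally optimal if it maximizes $\Phi(C_d)$ for every $\Phi$ that is concave, invariant under permutations of the treatments, and nondecreasing under scaling. By Kiefer (1975), this holds if $C_d$ is completely symmetric and has maximal trace. Unless stated otherwise, optimality refers to the whole class $\Omega$.

### 2.3. Preliminary results

As in Zheng (2013), $\langle di\rangle$ is the set of sequences of $p$ distinct treatments. The set $\langle re\rangle$ consists of the sequences of $p-1$ distinct treatments followed by a repetition of the last one. Call a design *simple* if all its sequences lie in $\langle di\rangle\cup\langle re\rangle$. Put
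$$\Lambda_d=\sum_u(T_u+x^*F_uB_t)'B_p(T_u+x^*F_uB_t),\qquad y^*=y_0+\frac1{p(p-1)tw}.$$
By (1), $\Lambda_d-C_d$ is nonnegative definite. The first lemma is the bound of Stufken (1991) and Kushner (1998), with the loss from other sequences made explicit.

**Lemma 1.** *If $n\le n_0$ and $\operatorname{tr}C_d\ge ny_0$, then $d$ is simple and $\operatorname{tr}\Lambda_d=ny^*$.*

*Proof.* Write $x=x^*$. Fix a subject, let $f=T_u'1$, and let $j$ be its last treatment. Suppose that $k_1$ pairs of its periods carry equal treatments, that $k_2$ of these pairs are consecutive, and that $k_3$ of them contain period $p$. The subject's contribution to $\operatorname{tr}\Lambda_d$ is
$$p+2xk_2+x^2(p-1)-\frac1p\|(1+x)f-xe_j\|^2-\frac{x^2\theta}t .$$
Since $1+x=px$, $\|f\|^2=p+2k_1$ and $f_j=1+k_3$, this equals
$$y^*-2x^2\big[(p-1)(k_1-k_2)+(k_1-k_3)\big].$$
The bracket is a nonnegative integer which vanishes exactly on $\langle di\rangle\cup\langle re\rangle$. Finally, $n(y^*-y_0)\le(t-1)/(pw)<2x^2$. ∎

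Let $N_j=\sum_uT_ue_j$ be the vector of period counts of treatment $j$, with first entry $N_{1j}$. Put $r_j=1'N_j$ and $\tilde r_j=1'\tilde N_j$, and let $\nu_j$ be the number of subjects who repeat $j$. Define
$$L_j=\theta(r_j-x_0^2\tilde r_j)-\frac2w\Big(\frac{r_j}p-N_{1j}\Big)+\frac{n\theta}{w^2}.$$
Then $\sum_jL_j=ny_0$. Also $L_j\ge0$, because $x_0\le3/5$ and $w\ge5$.

**Lemma 2.** *If $d$ is simple, then for every treatment $j$ and every real $x$,*
$$(C_d)_{jj}\le L_j+\theta\tilde r_j(x-x_0)^2+2\theta\nu_j(x-x^*)-\frac1n\|B_p(N_j+x\tilde N_j-\lambda x_0\tilde1)\|^2.\tag{2}$$
*Consequently,*
$$\operatorname{tr}C_d\le ny_0+\theta\sum_j\nu_j\Big(\frac1{n_1}-\frac{\nu_j}n\Big).\tag{3}$$

*Proof.* Put $y_u=(T_u+xF_u)e_j$ and $\zeta_0=x_0\tilde1/t$. Counting the occurrences of $j$ in a simple design gives
$$\sum_u\|B_py_u\|^2=\theta r_j+\theta(x^2-2xx^*)\tilde r_j+2\theta\nu_j(x-x^*),\qquad \tilde1'B_p\sum_uy_u=\frac{r_j+x\tilde r_j}p-N_{1j}.\tag{4}$$
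Since $x^*(1+x_0/t)=x_0$, the first three terms on the right of (2) add up to $\sum_u\|B_p(y_u-\zeta_0)\|^2$. Replacing $\zeta_0$ by the mean of the $y_u$ subtracts the last term. Now (2) follows from (1). For (3), take $x=x_0-\nu_j/n$ and use $\tilde r_j\le n$. ∎

## 3. Optimality of balanced designs

### 3.1. Improving a balanced design

Repeating a treatment in the last period is the device of Kunert (1984) and Stufken (1991). It is enough to apply it to two subjects.

**Theorem 1.** *Suppose $n=n'+n''$, where balanced designs exist on $n'>0$ and on $n''>0$ subjects. Then some $d\in\Omega$ has*
$$C_d=C^*+\frac2{pw}\Big(1-\frac{n_0}n\Big)(e_1-e_2)(e_1-e_2)'.$$
*If $n>n_0$, it follows that no balanced design is $A$-, $D$- or universally optimal.*

*Proof.* Relabel the treatments in each of the two designs so that the first contains a sequence $(i_1,\dots,i_{p-2},1,2)$ and the second contains $(i_1,\dots,i_{p-2},2,1)$. Their union is balanced. Exchange the last treatments of these two subjects, and put $h=e_1-e_2$.

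The exchange preserves $\sum_uT_u$ and every $F_u$. It adds $-2hh'/p$ to $C_{d11}$ and $\theta hh'$ to $C_{d12}$, and it leaves $C_{d22}$ unchanged. Hence $C_d=C^*+2\theta(x_0-x^*-\theta/c)hh'$, which is the stated formula. ∎

### 3.2. Equal numbers of periods and treatments

For $p=t$, no design improves on a balanced design before the exchange in Theorem 1 does.

**Theorem 2.** *Let $p=t\ge3$, and let $d^*$ be a balanced design on $n$ subjects.*

*(i) The design $d^*$ is $A$-optimal if and only if $n\le t(t-1)^2$. If $n<t(t-1)^2$, every $A$-optimal design is balanced.*

*(ii) For $t\ge50$, the design $d^*$ is universally optimal if and only if $n\le t(t-1)^2$.*

*(iii) For every $t\ge3$ and $n\le t(t-1)^2$, the design $d^*$ is universally optimal among the designs that are uniform on periods.*

Since $C^*$ is completely symmetric, $A$-optimality of $d^*$ implies $E$-optimality.

### 3.3. Any number of periods up to $t$

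**Theorem 3.** *Let $3\le p\le t$, and let $d^*$ be a balanced design on $n$ subjects.*

*(i) If $n\le(p-1)(pt-t-1)/2$, then $d^*$ is universally optimal.*

*(ii) If $n\le(p-1)t(t-1)/2$, then $d^*$ maximizes $\operatorname{tr}C_d^{1/2}$. In particular, it is $A$-, $D$- and $E$-optimal.*

Thus the suggestion of Shah, Bose and Raghavarao (2005) is correct for $n\le n_0/2$, but it is false in general. For $p=t=4$ and $n=40$, the approximate optimum would need $10/3$ sequences from $\langle re\rangle$, so it cannot be attained. Yet Theorem 1 improves on every balanced design.

Table 1 compares the ranges for $p=t$. Each entry is the largest multiple of $t$ covered.

**Table 1.** Numbers of subjects up to which balanced designs are optimal.

| $t$ | 4 | 5 | 6 | 7 | 8 | 10 |
|---|---|---|---|---|---|---|
| Universal optimality, Hedayat and Yang (2004) | 12 | 15 | 24 | 28 | 40 | 60 |
| Universal optimality, Theorem 3(i) | 16 | 35 | 72 | 119 | 192 | 400 |
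| $A$-optimality, exact limit, Theorem 2(i) | 36 | 80 | 150 | 252 | 392 | 810 |

## 4. Subject dropout

Suppose that subject $u$ is observed in the first $l_u$ periods only, where $l=(l_1,\dots,l_n)$ is independent of the design and the responses. Let $C_d(l)$ be the resulting information matrix. The target of Low, Lewis and Prescott (1999) and Zheng (2013) is $\phi_0(d)=\mathbb E\,\Phi(C_d(l))$. Zheng's optimality equations concern a surrogate for $\phi_0$, whereas the following statements concern $\phi_0$ itself.

A design is a type I orthogonal array if any two periods contain all ordered pairs of distinct treatments equally often, and no other pairs. For every prime power $t$ and every $p\le t$, there is one with $n=t(t-1)$. Its sequences are $(\alpha+\beta g_k)_{k\le p}$, where $g_1,\dots,g_p$ are fixed distinct elements of $GF(t)$, and $\alpha,\beta\in GF(t)$ with $\beta\ne0$.

**Corollary 1.** *Suppose that the whole trial stops after a random period, with any distribution on $\{m,\dots,p\}$, where $m\ge3$. A type I orthogonal array with $n\le(m-1)t(t-1)/2$ maximizes $\phi_0$ over $\Omega$ for the $A$-, $D$- and $E$-criteria. This always applies to $n=t(t-1)$.*

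*Proof.* For each $q\ge m$, the first $q$ periods form a balanced design, to which Theorem 3(ii) applies. ∎

Protecting a trial through its initial segments is the idea of Bose and Bagchi (2008). In Corollary 1 the competing designs are unrestricted and may repeat treatments.

**Corollary 2.** *Let $p=t$, suppose a balanced design on $n$ subjects exists, and take the $A$-criterion. Let the $l_u$ be i.i.d., with $\Pr(l_u<p)$ sufficiently small in terms of $n$ and $t$. If $n<t(t-1)^2$, every $\phi_0$-optimal design is balanced. If $n>t(t-1)^2$, none is.*

*Proof.* The class $\Omega$ is finite, and $\phi_0(d)$ is continuous in the dropout distribution. So the strict comparisons in Theorem 2(i) persist. ∎

## 5. Discussions

For $p=t$, the $A$-optimality of balanced designs is now decided for all $n$ and $t$, and their universal optimality for all $t\ge50$. The constant 50 comes from crude estimates. For smaller $t$ we have not decided universal optimality in the range $n_1<n\le n_0$.

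For $p<t$, a factor of two separates Theorems 1 and 3(ii). Under independent dropout at a substantial rate, the exact maximization of $\phi_0$ remains open.

## 6. Proofs

### 6.1. Proof of Theorem 3

A design with $\operatorname{tr}C_d<ny_0$ is worse than $d^*$ for both $\operatorname{tr}C_d$ and $\operatorname{tr}C_d^{1/2}$. By Lemma 1 we may therefore assume that $d$ is simple. Part (i) follows from (3), because each $\nu_j$ is an integer.

For (ii), put $\bar L=ny_0/t$. We shall prove that
$$(C_d)_{jj}\le L_j+\frac{(L_j-\bar L)^2}{4\bar L}=\frac{(L_j+\bar L)^2}{4\bar L}.\tag{5}$$
This suffices. Indeed, $(C_d^{1/2})_{jj}=e_j'C_d^{1/2}B_te_j\le\sqrt{(1-1/t)(C_d)_{jj}}$. So (5) gives $\operatorname{tr}C_d^{1/2}\le\sqrt{t(t-1)\bar L}=\operatorname{tr}(C^*)^{1/2}$.

If $\nu_j=0$, then (5) follows from (2) with $x=x_0$. Otherwise take $x=x_0-1/n_1\in(0,x^*)$, and put
$$z=N_j-\lambda1,\qquad \eta=\frac\lambda{n_1}\le\frac1{p-1},\qquad v=z+x\tilde z-\eta\tilde1,\qquad g=\|B_pv\|.$$
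Then (2) gives
$$(C_d)_{jj}\le L_j+\frac{\theta(\tilde r_j-n_1)}{n_1^2}-\frac{g^2}n,$$
so we may assume $\tilde r_j>n_1$.

Let $a=z_1+\dots+z_{p-1}=\tilde r_j-\lambda(p-1)$. Since $n\le n_0/2$, we have $n_1-\lambda(p-1)\ge(p-1)(p-2)/2\ge1$. Thus the integer $a$ is at least 2, and $\tilde r_j-n_1\le a-1\le a^2/4$. Moreover, $\theta n/n_1^2\le2t(t-1)/(pw^2)\le1/6$. It is therefore enough to show that
$$g^2+\frac t{4y_0}\ell^2\ge\frac{a^2}{24},\tag{6}$$
where
$$\ell=L_j-\bar L=\Big(\theta(1-x_0^2)-\frac2{pw}\Big)a+\Big(\theta-\frac2{pw}\Big)z_p+\frac2wz_1 .$$

*Case $p\ge4$.* Here $x<1/3$, $x_0\le4/11$ and $w\ge\max(11,2p)$. The mean of $v$ is
$$\bar v=\frac{z_p+(1+x)a-\eta(p-1)}p>\frac{z_p}p .$$
Solving for $z_p$ and applying the Cauchy–Schwarz inequality gives
$$z_p=\sum_{i=0}^{p-1}(-x)^i(v+\eta\tilde1)_{p-i}\ge\min(\bar v,0)-\frac g{\sqrt{1-x^2}} .$$
Hence $z_p\ge-1.5g$, and $z_1=v_1\ge\bar v-g\ge-1.5g$. It follows that $\ell\ge0.6a-1.5g$. So $0.6a\le2.5(g^2+\ell^2/4)^{1/2}$, which gives (6) because $y_0<t$.

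*Case $p=3$.* Here $0.4\le x<0.5$ and $\eta\le a/4$. We may assume $g^2<a^2/24$, so any two entries of $v$ differ by less than $0.29a$. Now
$$v_1-v_2=(2-x)z_1-a+\eta,\qquad v_3-v_2=z_3-(1-x)a+(1-2x)z_1 .$$
The first identity gives $0.28a<z_1<0.86a$, and the second then gives $z_3>0$. Thus
$$\ell\ge\tfrac23(1-x_0^2)a+\tfrac2w(z_1-a/3)\ge0.4a .$$
Since $t/(4y_0)\ge3/8$, (6) follows. ∎

### 6.2. Two lemmas for $p=t$

From now on $p=t$, $B=B_t$, $x=x^*=1/(t-1)$, and $\lambda$ is an integer. In this subsection $n\le n_0$, and $d$ is a design with $\operatorname{tr}C_d\ge ny_0$. By Lemma 1 it is simple. Put
$$s=\frac n{n_0},\quad\omega=\frac cn=\frac w{t^2},\quad\kappa=x\Big(1+\frac1t\Big),\quad\beta=2\theta^2-\frac\theta t,$$
$$\Delta=ny^*-\operatorname{tr}C_d,\qquad\Delta^*=n(y^*-y_0).$$
Then $0\le\Delta\le\Delta^*$, and
$$c\Delta^*=\theta^2s^2(t-1),\qquad\Delta^*\le\frac{t-1}{tw},\qquad n\Delta^*\le t-2+\frac{2t-3}w.\tag{7}$$

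The integer matrix $P=\sum_uT_u-\lambda11'$ measures the departure from uniformity on periods, and $P1=0$. For a vector $z\in\mathbb Z^t$ define
$$\rho=\sum_kz_k,\quad a=\rho-z_t,\quad b=\rho-z_1,\quad\delta=\frac\rho t+\kappa a,\quad m=\max(|\rho|,|a|,|b|).$$
A subscript $j$ denotes the value at column $j$ of $P$. Each of $\rho_j,a_j,b_j,\delta_j$ sums to zero over $j$. We shall use the identity $2\theta(1/t+\kappa)=4/t$.

Let $V=B(P+x\tilde P)$, with columns $V_j$. Taking $\xi=xBe_j$ in (1) and minimizing over $\zeta$ gives
$$(\Lambda_d-C_d)_{jj}\ge\|V_j\|^2/n,\qquad\text{and hence}\qquad\|V\|^2\le n\Delta.\tag{8}$$

Let $M_{ij}$ be the number of times that $i$ is immediately followed by $j$. Put
$$D=M-\lambda(11'-I),\qquad E_D=\sum_{i\ne j}(D_{ij})_+,\qquad\chi=(1+1/t)\max_ja_j+\|P\|.$$
The integer matrix $D$ has diagonal entries $\nu_j$, row sums $a_j$ and column sums $b_j$.

**Lemma 3.** *We have $\rho_j\le\nu_j$ for every $j$, and*
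$$\begin{aligned}c(\Delta-\Delta^*)+\chi\Delta\ \ge\ &2\theta^2(1-s)\sum_j\nu_j+(1+\theta)E_D+\omega\|V\|^2\\&+\sum_j\Big[\beta\binom{\nu_j}2+2\theta(\nu_j-1)\delta_j-\frac{(1+\kappa)^2a_j^2}t-\frac{b_j^2}{t-1}\Big].\end{aligned}\tag{9}$$

*Proof.* Each subject misses exactly one treatment in the first $t-1$ periods, and treatment $i$ is missed in this way by $\lambda-a_i$ subjects. Let $R_{ij}$ count the sequences from $\langle re\rangle$ that miss $i$ and repeat $j$. The matrix $R$ has zero diagonal and column sums $\nu_j$. Call its row sums $\mu_i$. Then $\rho_j=\nu_j-\mu_j\le\nu_j$.

A subject who misses $i$ in the first $t-1$ periods and ends with $j$ has $F_u'1=1-e_i$ and $T_u'1=1-e_i+e_j$. Summing over subjects gives $B\sum_uF_u'B(T_u+xF_u)B=BGB$, where
$$G=D+\frac{R-\operatorname{diag}(\mu_i)}t+\kappa\operatorname{diag}(a_i)-\theta sI .$$

Let $Y,Z$ be $t\times t$ matrices with zero row and column sums. By (1),
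$$\operatorname{tr}C_d\le\sum_u\|B(T_u+xF_uB-F_uY-Z)\|^2 .$$
Expanding, with $Y_i$ the $i$th row of $Y$, we get
$$\Delta\ge2\langle Y,G\rangle+2\langle Z,V\rangle-c\|Y\|^2-n\|Z\|^2-\Big(1+\frac1t\Big)\sum_ia_i\|Y_i\|^2-2\langle Z,\tilde PY\rangle .$$
Since $c\le n$, the subtracted terms total at most $(1+\chi/c)(c\|Y\|^2+n\|Z\|^2)$. Optimizing over $Y$ and $Z$ yields
$$(c+\chi)\Delta\ge\|BGB\|^2+\omega\|V\|^2.\tag{10}$$

The matrix $G$ has diagonal entries $\theta(\nu_j-s)+\delta_j$, row sums $(1+\kappa)a_j-\theta s$ and column sums $b_j+\delta_j-\theta s$. Its off-diagonal entries sum to $-\theta\sum_j\nu_j$. Substitute these into
$$\|BGB\|^2=\|G\|^2-\frac{\|G1\|^2+\|G'1\|^2}t+\frac{(1'G1)^2}{t^2}.$$
With (7), the result is
$$\begin{aligned}\|BGB\|^2-c\Delta^*={}&2\theta^2(1-s)\sum_j\nu_j+\sum_{i\ne j}G_{ij}(G_{ij}+\theta)\\&+\sum_j\Big[2\theta^2\binom{\nu_j}2+2\theta(\nu_j-1)\delta_j+\delta_j^2-\frac{(1+\kappa)^2a_j^2+(b_j+\delta_j)^2}t\Big].\end{aligned}$$
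By Cauchy–Schwarz, $\delta_j^2-(b_j+\delta_j)^2/t\ge-b_j^2/(t-1)$.

For $i\ne j$ we have $G_{ij}=D_{ij}+R_{ij}/t$, and we claim that
$$G_{ij}(G_{ij}+\theta)\ge(1+\theta)(D_{ij})_+-\frac\theta t(R_{ij}-1)_+ .$$
This is clear if $D_{ij}\ge0$. If $D_{ij}\le-1$, the left side is negative only when $-\theta<G_{ij}<0$. It is then at least $-\theta(G_{ij}+\theta)\ge-\theta(R_{ij}-1)/t$, which proves the claim. Finally, $\sum_i(R_{ij}-1)_+\le\binom{\nu_j}2$. Combining these estimates with (10) gives (9). ∎

The $A$-criterion also penalizes unequal diagonal entries of $C_d$. By (4), $(\Lambda_d)_{jj}=ny^*/t+\ell(Pe_j)$, where
$$\ell(z)=\Big(1-x-\frac{2x^2}t\Big)\rho+\frac{2x}tz_1+\frac xt\Big(1+\frac{2x}t\Big)z_t .$$
Define the quadratic form
$$Q(z)=\|B(z+x\tilde z)\|^2+\frac t{t-2}\ell(z)^2 .$$

**Lemma 4.** *Let $z\in\mathbb Z^t$ be nonzero.*

*(i) If $t=3$, then $Q(\pm e_2)=5/6$, and $Q(z)\ge11/9$ otherwise.*

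*(ii) If $t=4$, then $Q(z)\ge1.4$.*

*(iii) If $t\ge5$, then $Q(z)\ge1.4\max(m,1)$.*

*Proof.* For $t=3$ we have
$$Q(z)=\tfrac56\big(z_2+\tfrac12z_1+\tfrac23z_3\big)^2+\tfrac{13}8z_1^2+\tfrac23z_1z_3+\tfrac{11}9z_3^2,$$
which gives (i).

Let $t\ge4$. By symmetry assume $\rho\ge0$. With $z_0=z_{t+1}=0$,
$$\|B(z+x\tilde z)\|^2=(1-x)^2\sum_{k=1}^tz_k^2+x\sum_{k=0}^t(z_k+z_{k+1})^2-x^2z_t^2-\frac{((1+x)\rho-xz_t)^2}t.\tag{11}$$

Suppose first that $\rho=0$, and put $m'=\max(m,1)$. Each of the integer sequences $(z_k)$ and $(z_k+z_{k+1})$ has sum zero and has a term of absolute value at least $m'$. So both sums in (11) are at least $m'^2+m'$. As $|z_t|\le m'$, we obtain $Q(z)\ge(2-2x+\theta x^2)m'\ge1.4m'$.

Now let $\rho\ge1$, and put $W=z_1(z_1-1)+z_t(z_t-1)$. The two sums in (11) are at least $\rho+W$ and $2\rho+W$. In $\ell(z)^2$, discard the square of the sum of the last two terms of $\ell(z)$. This gives
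$$Q(z)\ge(1+x^2)\rho+(1-x-2x^2-4x^3)\rho^2+\psi_1(z_1)+\psi_2(z_t),$$
where
$$\psi_1(\xi)=(1-x+x^2)\xi(\xi-1)+c_1\rho\xi,$$
$$\psi_2(\xi)=(1-x+x^2)\xi(\xi-1)-x^2(1+1/t)\xi^2+c_2\rho\xi,$$
with $0\le c_1\le4x^2$ and $2x^2\le c_2\le4.5x^2$. Either function $\psi=\psi_1,\psi_2$ satisfies, at integers $\xi$,
$$\psi(\xi)\ge\begin{cases}(1-x-x^2/t)\,\xi(\xi-1),&\xi\ge0,\\(1-x-x^2/t)\,\xi^2+(1-x+x^2-4.5x^2\rho)|\xi|,&\xi<0.\end{cases}$$

For $t=4$ this gives $\psi\ge-0.1(\rho-1)^2$. Hence $Q(z)\ge\frac{10}9\rho+\frac8{27}\rho^2-0.2(\rho-1)^2\ge1.4$.

For $t\ge5$ the two bounds are at least $0.73\xi(\xi-1)$ and $0.73\xi^2+0.81|\xi|-0.29\rho|\xi|$. Hence $\psi(\xi)\ge-0.03\rho^2$ always, and $\psi(\xi)\ge1.4|\xi|-0.17\rho^2$ if $\xi<0$ or $\xi\ge3$. Also,
$$(1+x^2)\rho+(0.8-x-2x^2-4x^3)\rho^2\ge1.4\rho .$$
Either $m=\rho$, or $m=|\rho-\xi|\le\rho+|\xi|$ for some $\xi\in\{z_1,z_t\}$ with $\xi<0$ or $\xi>2\rho$. In both cases $Q(z)\ge1.4m$. ∎

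### 6.3. Proof of Theorem 2

**Necessity.** Balanced designs exist on $2t$ subjects for all $t$, and on $t$ subjects for even $t$ (Williams, 1949). They exist on $3t$ subjects for odd $t\ge5$ (Prescott, 1999; see also Ollis, 2019). For $t=3$, balance forces $\lambda$ to be even, since the two cyclic orientations must be used equally often.

If $n>n_0$, then $\lambda\ge5$. Taking unions, balanced designs exist on $2t$ and on $n-2t$ subjects, and Theorem 1 applies.

From now on let $n\le n_0$, and let $d$ satisfy $\operatorname{tr}C_d\ge ny_0$.

**Designs uniform on periods.** If $P=0$, then (9) gives
$$c(\Delta-\Delta^*)\ge2\theta^2(1-s)\sum_j\nu_j+(1+\theta)E_D\ge0 .$$
So $\operatorname{tr}C_d=ny_0$, which proves (iii). If also $n<n_0$, then all $\nu_j$ and $E_D$ vanish. The entries of $D$ sum to zero, so $D=0$ and $d$ is balanced.

It remains to exclude $P\ne0$ in parts (i) and (ii).

**Part (i).** Suppose that $d$ is at least as good as $d^*$ under the $A$-criterion, which implies $\operatorname{tr}C_d\ge ny_0$. Suppose also that $P\ne0$. Let $\sigma^*=n(1-1/w)$ be the nonzero eigenvalue of $C^*$. Since $\sum_i1/\sigma_i\le(t-1)/\sigma^*$,
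$$\sum_i\frac{(\sigma_i-\sigma^*)^2}{\sigma_i}\le\operatorname{tr}C_d-\operatorname{tr}C^*=\Delta^*-\Delta.\tag{12}$$
As $\Delta^*<n/w^2$, every $\sigma_i$ is less than $n$. Hence $\|C_d-C^*\|^2\le n(\Delta^*-\Delta)$.

If $S$ is symmetric with $S1=0$, and $h'1=0$, then
$$\sum_jh_jS_{jj}=\langle S,B\operatorname{diag}(h)B\rangle\le\sqrt{1-2/t}\,\|h\|\,\|S\|.\tag{13}$$
Define $\Gamma\ge0$ by $\Gamma^2=\frac t{t-2}\sum_j\ell(Pe_j)^2$. Apply (13) with $S=\Lambda_d-C^*$ and $h_j=\ell(Pe_j)$. Since $\Lambda_d-C_d$ is nonnegative definite with trace $\Delta$, we get $\Gamma\le\|C_d-C^*\|+\Delta$. Therefore
$$n\Delta+\Gamma^2\le n\Delta^*+2\Gamma\Delta^*.\tag{14}$$
Put $\mathcal Q=\sum_jQ(Pe_j)=\|V\|^2+\Gamma^2$. By (8) and (14),
$$\mathcal Q\le n\Delta^*+2\Delta^*\sqrt{\mathcal Q}.\tag{15}$$
Note that $P$ has at least two nonzero columns.

*Case $t=3$.* By (7) and (15), $\mathcal Q<2$. By Lemma 4, the columns of $P$ are $e_2,-e_2,0$ after relabeling. Then $\|V_1\|^2=\|V_2\|^2=1/2$, so $n\Delta\ge1$. The first two diagonal entries of $\Lambda_d$ differ by $2/3$. By (8), those of $\Lambda_d-C_d$ differ by at most $\Delta^*-1/n\le1/20$. Hence (13) gives
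$$\|C_d-C^*\|^2\ge\tfrac32\big(\tfrac23-\tfrac1{20}\big)^2>0.57 .$$
On the other hand, $\sigma^*=0.8n$ and $\Delta^*=n/90$, so (12) gives $\sigma_i\le0.9n$. Then $\|C_d-C^*\|^2\le0.9(n\Delta^*-1)\le0.54$, a contradiction.

*Case $t=4$.* By (7) and (15), $\mathcal Q<2.8$. This contradicts Lemma 4.

*Case $t\ge5$.* We have $\mathcal Q\ge2.8$ and $\Delta^*\le4/95$, so $2\Delta^*\sqrt{\mathcal Q}\le0.051\mathcal Q$. By (7) and (15), $\mathcal Q\le1.06(t-1.6)$. Since $\rho_j$, $a_j$ and $b_j$ each sum to zero, Lemma 4 gives
$$m_j\le\tfrac12\sum_im_i\le\mathcal Q/2.8\le0.38(t-1.6).\tag{16}$$
In particular, $m_j\le1$ when $t=5$.

We first bound the terms of (9) that involve $\nu_j$. By (16), $2\theta|\delta_j|\le4m_j/t\le\beta$. So $\beta\binom{\nu_j}2+2\theta(\nu_j-1)\delta_j\ge0$ when $\nu_j\ge1$. When $\nu_j=0$ we have $\rho_j\le0$, and this expression is at least $-2\theta\kappa(a_j)_+$. Also $2\sum_j(a_j)_+\le\sum_jm_j$.

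Put $\alpha=(1+\kappa)^2/t+1/(t-1)$. Combining (9) with (14) now gives
$$\omega\mathcal Q\le2\omega\Gamma\Delta^*+\chi\Delta^*+\big(\alpha\max_jm_j+\theta\kappa\big)\sum_jm_j.\tag{17}$$
The first term on the right is at most $0.051\omega\mathcal Q$.

For the second term, each column $z$ of $P$ satisfies
$$(1-x)^2\|z\|^2\le\|z+x\tilde z\|^2\le Q(z)+(1+x)^2m^2/t\le1.43\,Q(z),$$
by Lemma 4 and (16). Thus $\|P\|\le1.6\sqrt{\mathcal Q}\le0.96\mathcal Q$, and $\chi\le1.39\mathcal Q$. Since $\omega\ge0.76$, we get $\chi\Delta^*\le0.078\omega\mathcal Q$.

For the third term, $\alpha\max_jm_j+\theta\kappa\le1.2\omega$. Indeed, for $t=5$ the left side is at most $0.828$. For $t\ge6$, use (16) together with $\alpha\le2/(t-1.6)$, $\theta\kappa\le7/36$ and $\omega\ge29/36$. So the third term is at most $\frac67\omega\mathcal Q$.

The right side of (17) is therefore less than $0.99\omega\mathcal Q$, a contradiction. This proves (i).

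**Part (ii).** Let $t\ge50$ and suppose $P\ne0$. Let $k_j$ be the sum of the absolute values of the negative entries in column $j$ of $P$. Then $K=\sum_jk_j>0$ is also the sum of all positive entries of $P$. Put
$$E_\nu=\sum_j\binom{\nu_j}2,\qquad E_P=\sum_{k,j}\binom{|P_{kj}|}2,\qquad E=E_D+E_\nu+E_P,\qquad H=\frac{t+E}2+2 .$$

*Step 1: $K\le1.11t$.* By (3), $\sum_j\nu_j^2\le(n/n_1)\sum_j\nu_j\le2.001\sum_j\nu_j$. By Cauchy–Schwarz, $\sum_j\nu_j\le2.001t$, and so $\sum_j\nu_j^2\le4.01t$. Since $\rho_j\le\nu_j$ and $\sum_j\rho_j=0$, also $(\sum_j\rho_j^2)^{1/2}\le3t$.

Writing each column of $P$ as $z=Bz+\rho1/t$, and using (7) and (8), we get
$$(1-x)\|BP\|\le\|V\|+3x\le\sqrt{t-1.96}+3x\le\sqrt{t-1}.$$
So $\|BP\|^2\le t+1.1$. The positive entries of a column $z$ sum to at most $\|Bz\|^2+\rho_+^2/t$. Hence $K\le t+5.2\le1.11t$.

*Step 2: for every $j$,*
$$m_j^2+\tfrac43\nu_jk_j\le k_jH+\tfrac43(\rho_j)_+^2.\tag{18}$$
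Drop the subscript $j$, and let $z$ be column $j$ of $P$.

Suppose first that $m=-\min(\rho,a,b)$, so that $m\le k$. The off-diagonal entries of $D$ outside row and column $j$ sum to $2\nu-a-b-\sum_i\nu_i$, and this sum is at most $E_D$. Using $\nu_i\le1+\binom{\nu_i}2$ for $i\ne j$, we obtain
$$-a-b\le t-1-\nu-\binom\nu2+E_D+E_\nu .$$
Also $2m\le-a-b+|z_1|+|z_t|$ and $|z_1|+|z_t|\le2+E_P$. Therefore
$$m+\tfrac43\nu\le\frac{t+E+1}2+\tfrac56\nu-\tfrac12\binom\nu2\le H,$$
which gives (18).

Otherwise $m=\max(\rho,a,b)\le\rho_++y$, where $y=\max(0,-z_1,-z_t)\le k$. Then $m^2\le\frac43\rho_+^2+4yk$. Moreover,
$$4y+\tfrac43\nu\le20.5+\tfrac12\binom y2+\tfrac12\binom\nu2\le H .$$
This proves (18).

*Step 3.* We estimate the terms of (9). For $t\ge50$ we have $\beta\ge1.9$, $1+\theta\ge1.9$, $\omega(1-x)^2\ge0.94$ and
$$\frac{(1+\kappa)^2+\omega(1+x)^2}t+\frac1{t-1}\le\frac{3.1}t .$$
Next, $\|P\|^2=2K+2E_P$, and
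$$\|V_j\|^2\ge(1-x)^2\|Pe_j\|^2-(1+x)^2m_j^2/t .$$
Since $\sum_j\delta_j=0$,
$$\sum_j2\theta(\nu_j-1)\delta_j=\sum_j2\theta\nu_j\delta_j\ge-\frac4t\sum_j\nu_jk_j .$$
Finally, $\chi\le2.5K$, so $\chi\Delta\le0.002K$, and $\sum_j(\rho_j)_+^2\le K+2E_\nu$. With (18) and Step 1, inequality (9) now gives
$$\begin{aligned}c(\Delta-\Delta^*)&\ge1.9(E_D+E_\nu)+1.88(K+E_P)-\frac{3.1}t\Big(KH+\frac43(K+2E_\nu)\Big)-0.002K\\&\ge0.12K+\Big(1.73-1.55\frac Kt\Big)E\ >\ 0 .\end{aligned}$$
This contradicts $\Delta\le\Delta^*$. Hence $P=0$ and $\operatorname{tr}C_d=ny_0$. So $C^*$ has maximal trace, and $d^*$ is universally optimal. ∎

## References

Bose, M. and Bagchi, S. (2008). Optimal crossover designs under premature stopping. *Util. Math.* **75** 273–285.

Cheng, C.-S. and Wu, C.-F. (1980). Balanced repeated measurements designs. *Ann. Statist.* **8** 1272–1283.

Hedayat, A. and Afsarinejad, K. (1978). Repeated measurements designs, II. *Ann. Statist.* **6** 619–628.

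Hedayat, A. S. and Yang, M. (2003). Universal optimality of balanced uniform crossover designs. *Ann. Statist.* **31** 978–983.

Hedayat, A. S. and Yang, M. (2004). Universal optimality for selected crossover designs. *J. Amer. Statist. Assoc.* **99** 461–466.

Kiefer, J. (1975). Construction and optimality of generalized Youden designs. In *A Survey of Statistical Design and Linear Models* 333–353. North-Holland, Amsterdam.

Kunert, J. (1984). Optimality of balanced uniform repeated measurements designs. *Ann. Statist.* **12** 1006–1017.

Kushner, H. B. (1997). Optimal repeated measurements designs: the linear optimality equations. *Ann. Statist.* **25** 2328–2344.

Kushner, H. B. (1998). Optimal and efficient repeated-measurements designs for uncorrelated observations. *J. Amer. Statist. Assoc.* **93** 1176–1187.

Low, J. L., Lewis, S. M. and Prescott, P. (1999). Assessing robustness of crossover designs to subjects dropping out. *Stat. Comput.* **9** 219–227.

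Majumdar, D., Dean, A. M. and Lewis, S. M. (2008). Uniformly balanced repeated measurements designs in the presence of subject dropout. *Statist. Sinica* **18** 235–253.

Ollis, M. A. (2019). Roman and Vatican crossover designs. arXiv:1911.12403.

Patterson, H. D. (1952). The construction of balanced designs for experiments involving sequences of treatments. *Biometrika* **39** 32–48.

Prescott, P. (1999). Construction of uniform-balanced cross-over designs for any odd number of treatments. *Stat. Med.* **18** 265–272.

Shah, K. R., Bose, M. and Raghavarao, D. (2005). Universal optimality of Patterson's crossover designs. *Ann. Statist.* **33** 2854–2872.

Stufken, J. (1991). Some families of optimal and efficient repeated measurements designs. *J. Statist. Plann. Inference* **27** 75–83.

Williams, E. J. (1949). Experimental designs balanced for the estimation of residual effects of treatments. *Aust. J. Sci. Res. Ser. A* **2** 149–168.

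Zheng, W. (2013). Universally optimal crossover designs under subject dropout. *Ann. Statist.* **41** 63–90.
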